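# Directed spaces model all (∞,1)-categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the directed homotopy hypothesis for Grandis's d-spaces. Localizing d-spaces at the maps that induce Dwyer–Kan equivalences of path categories gives the ∞-category of all small (∞,1)-categories. The same holds for trace categories. In each case these maps are the weak equivalences of a left proper model structure that is Quillen equivalent to Joyal's.

## 1. Introduction

A *d-space* [Gr] is a topological space with a set of *directed paths*. This set contains the constant paths and is closed under concatenation and under precomposition with continuous nondecreasing maps of $[0,1]$.

The points of a d-space $X$ are the objects of two topologically enriched categories. In the *path category* $M(X)$ the arrows are directed Moore paths. In the *trace category* $T(X)$ they are directed paths modulo reparametrization. Each determines an (∞,1)-category.

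Porter [P1, P2] proposed comparing directed spaces with (∞,1)-categories through such enriched categories, as a directed form of the homotopy hypothesis; see also [DGG]. The question is whether the comparison is an equivalence of homotopy theories. There are really two questions, because path spaces and trace spaces can have different homotopy types [G2].

### Previous results

To my knowledge, the closest results are the following.

- Gaucher [G1] constructed a left proper model structure on Δ-generated d-spaces whose weak equivalences are the maps inducing equivalences of Grandis's fundamental categories. This invariant is an ordinary category.
- Haine [Ha] and Waas [Wa] proved a homotopy hypothesis for stratified spaces. Waas obtains a Quillen equivalence of semi-model categories. Only ∞-categories in which every endomorphism is invertible arise.
- Gaucher's multipointed d-spaces are Quillen equivalent to enriched semicategories [G3]. They carry a chosen set of states, and weak equivalences must be bijective on states. That model structure is not left proper [G4].
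- Dubut, Goubault and Goubault-Larrecq [DGG] formulated a variant of the hypothesis and proved invariance of directed homology for it. Krishnan [Kr] identified directed homotopy categories of spaces and of cubical sets. Both use other equivalences, under which the directed interval is a point. We do not treat those variants.

### The result

Let $\mathbf{dTop}$ be the category of all d-spaces, and $\mathbf D$ the full subcategory of those whose underlying space is Δ-generated. For $F\in\{M,T\}$, let $W_F$ be the class of maps $f$ such that $F(f)$ is a Dwyer–Kan equivalence.

**Main Theorem.** *Let $F$ be $M$ or $T$.*

1. *The functor $F$ induces equivalences of ∞-categories*
$$\mathbf D[W_F^{-1}]\simeq\mathbf{dTop}[W_F^{-1}]\simeq \mathrm{Cat}_\infty .$$
2. *Both $\mathbf D$ and $\mathbf{dTop}$ have a left proper, cofibrantly generated model structure with weak equivalences $W_F$. On $\mathbf D$ it is combinatorial.*
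3. *Each receives a left Quillen equivalence from the Joyal model category.*
4. *Every small ∞-category is equivalent to both $M(X)$ and $T(X)$ for a single Hausdorff d-space $X$.*

### Method

The key idea comes from [G1]. One generates the cofibrations by cells that are products of a directed shape and an auxiliary disc, with boundary conditions only in the disc variable. Shapes can then be lifted freely and two lifts compared. Attachments can be analysed by a radial collar deformation. Smith's theorem then gives a model structure, without any transfer along an adjunction.

We keep the two endpoints of the shape fixed and give the disc only constant directed paths. When the shape is an interval, the cells are the globes of [GG].

Two further ingredients are needed. First, the collar argument in [G1] ends with Grandis's Van Kampen theorem for open covers, which is false for $M$ and $T$ (Remark 4.6). We instead cover the path space, according to how often a path passes near the centre of the disc. Second, to identify the homotopy theory, we realize arbitrary functors by attaching cells. For traces this needs a way to parametrize an arbitrary family of traces (Lemma 6.1).

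## 2. Conventions

We use standard facts about Δ-generated spaces; see [FR] and [G1, §2]. They form a cartesian closed, locally presentable, coreflective subcategory of all spaces, closed under open subspaces. Finite products of quotient maps in this category are quotient maps. The category $\mathbf D$ is locally presentable and coreflective in $\mathbf{dTop}$. A colimit of d-spaces has the colimit topology, and its directed paths are the finite concatenations of images of directed paths.

Path spaces, and products of them, always carry the Δ-generated topology. We write $\vec I$ for $[0,1]$ with the nondecreasing paths.

A *Moore path* of length $\ell\ge0$ in $X$ is a continuous map $\gamma:\mathbb R\to X$, constant on $(-\infty,0]$ and on $[\ell,\infty)$, such that $t\mapsto\gamma(\ell t)$ is directed on $[0,1]$. The Moore paths from $a$ to $b$ form a space $M_X(a,b)$. A family $(\gamma_u,\ell_u)$ indexed by a Δ-generated space is continuous exactly when $u\mapsto\ell_u$ and $(u,t)\mapsto\gamma_u(t)$ are continuous.

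The paths of length 1 form a deformation retract $P_X(a,b)$. As in [G2], the trace space $T_X(a,b)$ is its quotient by the relation generated by $\gamma\sim\gamma\varphi$, for continuous nondecreasing surjections $\varphi$ of $[0,1]$. By rescaling, it is also a quotient of $M_X(a,b)$. We write $[\gamma]$ for the trace of $\gamma$, and $\gamma*\delta$ for $\gamma$ followed by $\delta$.

We pass from spaces to their singular complexes without comment. Thus $M(X)$ and $T(X)$ are simplicial categories whose mapping spaces are Kan complexes.

Simplicial categories carry Bergner's model structure [Bg]. Its weak equivalences are the Dwyer–Kan equivalences, which are closed under filtered colimits. It is left proper and combinatorial [Lu, A.3.2.4]. The coherent nerve $N$ identifies its localization with $\mathrm{Cat}_\infty$ [Lu, 2.2.5.1].

For a simplicial set $K$, let $\Sigma K$ be the simplicial category with objects $\bot,\top$, mapping space $K$ from $\bot$ to $\top$, and no other nonidentity arrows. The functor $\Sigma$, with values in bipointed simplicial categories, is left Quillen. Its right adjoint is the mapping space.

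Throughout, $F$ denotes either $M$ or $T$.

## 3. Paths through a cell

### Cells

Let $(Z,z_0,z_1)$ be a bipointed object of $\mathbf D$, where $z_0=z_1$ is allowed. Form $Z^+$ by attaching two new copies $w_-,w_+$ of $\vec I$, with $w_-(1)=z_0$ and $w_+(0)=z_1$. Its base points are $\bot=w_-(0)$ and $\top=w_+(1)$. We call $Y=Z^+$ a *track*. For example, $\vec I\cong *^+$ is a track. A directed path in a track cannot return to $\bot$ and cannot leave $\top$.

Collapsing the two intervals gives a map $\pi:Z^+\to Z$. Put $\omega(\gamma)=w_-*\gamma*w_+$ for a path $\gamma$ from $z_0$ to $z_1$. Then $\pi\omega$ is the identity on traces.

For a space $K$, given only constant directed paths, define
$$K\otimes Y=(K\times Y)\sqcup_{K\times\{\bot,\top\}}\{\bot,\top\}.$$
A bipointed map $K\otimes\vec I\to(X,a,b)$, with $K$ Δ-generated, is the same as a continuous map $K\to P_X(a,b)$.

Fix $n\geq0$ and a track $Y$. Let $D=D^n$ be the closed unit disc, $S=S^{n-1}$ its boundary, and $B=D\setminus S$. For $n=0$ we have $S=\varnothing$. Let $A$ be **any** d-space and $g:S\otimes Y\to A$ any map. We say that
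$$X=A\sqcup_{S\otimes Y}(D\otimes Y)$$
is obtained from $A$ by *attaching an $n$-cell of shape $Y$*. Put
$$x_0=g(\bot),\qquad x_1=g(\top),\qquad E=F_Y(\bot,\top).$$
The characteristic map $\chi:D\times Y\to X$ induces continuous maps $D\times E\to F_X(x_0,x_1)$ and $S\times E\to F_A(x_0,x_1)$.

The space $X$ is a quotient of $A\sqcup(D\times Y)$ and contains $A$ as a closed subspace. The complement $e$ of $A$ is homeomorphic to $B\times(Y\setminus\{\bot,\top\})$. It contains two disjoint open sets, the *entry zone* $e_-$ and the *exit zone* $e_+$:
$$e_\pm=\{\chi(z,w_\pm(h)):z\in B,\ 0<h<1\}.$$
On $e_-$ we call $h$ the *height*.

A *visit* of a Moore path $\gamma$ is a component $(\sigma,\tau)$ of $\gamma^{-1}(e)\subseteq\mathbb R$. The description of directed paths in a pushout gives the following facts.

- There are finitely many visits. Outside them, $\gamma$ runs along directed paths of $A$.
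- On the closure of a visit, $\gamma(t)=\chi(z,\varepsilon(t))$, with $\varepsilon$ directed in $Y$ and $z\in B$ constant. We call $z$ the *label* of the visit.
- We have $\varepsilon(\sigma)=\bot$ if $\sigma$ is finite, and $\varepsilon(\tau)=\top$ if $\tau$ is finite.

### Cutting paths

The times $\sigma,\tau$ need not depend continuously on $\gamma$. Nevertheless, one can cut at them continuously.

Let $(\gamma_u)$ be a continuous family in $M_X(a,b)$, no member of which lies entirely in $e$. A *marking* selects $k$ visits of each $\gamma_u$, including all unbounded visits, subject to one condition. Locally in $u$, there must be fixed times $t_1<\dots<t_k$ with $t_i$ in the $i$-th selected visit.

List the finite endpoints of the marked visits, with multiplicity, as $c_1(u)\le\dots\le c_m(u)$. Put $c_0=-\infty$ and $c_{m+1}=\infty$. For $0\le j\le m$, the *piece* $p_j(u)$ is the Moore path of length $\ell_u$ that equals $\gamma_u$ between $c_j$ and $c_{j+1}$ and is constant before and after. A piece given by a marked visit is called *inner*, and has the form $\chi(z_j,\varepsilon_j)$. The other pieces are called *outer*.

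**Lemma 3.1.** *For a marked family:*

(a) *the pieces $p_j$, the labels $z_j$ and the paths $\varepsilon_j$ depend continuously on $u$;*

(b) *the family $\gamma_u$ is homotopic to $p_0(u)*\dots*p_m(u)$ by a homotopy that does not change traces.*

*Proof.* (a) Fix one marked visit $(\sigma_u,\tau_u)$, locally containing the time $t_i$. The set $\{(u,t):\sigma_u<t<\tau_u\}$ is open. Indeed, it is locally defined by the condition that $\gamma_u$ send the compact interval between $t$ and $t_i$ into $e$. On this set $(z_u,\varepsilon_u(t))=\chi^{-1}\gamma_u(t)$ is continuous.

Suppose $t_0\le\sigma_{u_0}$, and let $0<\eta<1$. Choose $t'$ in the visit such that $\gamma_{u_0}(t')$ lies in $e_-$ at height less than $\eta$. The same then holds for $u$ near $u_0$. Hence $\varepsilon_u(t)\in w_-([0,\eta))$ for all $t\le t'$, which proves continuity at $(u_0,t_0)$. The other end of the visit is symmetric. This handles the inner pieces.

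For the outer pieces, it suffices to show that
$$\gamma_u^-(t)=\gamma_u(\min(t,\sigma_u))$$
is continuous when $\sigma_u$ is finite. The time-reversed statement then lets us also cut at the end of the preceding marked visit.

If $t_0>\sigma_{u_0}$, then $\gamma^-$ is constantly $x_0$ near $(u_0,t_0)$, by the openness just proved. So let $t_0\le\sigma_{u_0}$, and let $O$ be an open neighbourhood of $x=\gamma_{u_0}(t_0)$. Near $(u_0,t_0)$, the map $\gamma^-$ takes values in $O\cup\{x_0\}$. We may therefore assume $x_0\notin O$, and it suffices to show that $t<\sigma_u$ near $(u_0,t_0)$.

Choose $t'$ as above for $\eta=1/2$, and choose $\rho$ with $|z_{u_0}|<\rho<1$. Put
$$K=\chi\big(\{|z|\le\rho\}\times w_-([0,\tfrac12])\big)\subseteq e_-\cup\{x_0\}.$$
For $u$ near $u_0$ we have $\gamma_u([\sigma_u,t'])\subseteq K$. There are two cases.

*Case $x\in A$.* Since $x_0\notin O$, the set $O\setminus K$ has open preimages in $A$ and in $D\times Y$. It is therefore an open neighbourhood of $x$. Near $(u_0,t_0)$ we thus have $t<t'$ and $\gamma_u(t)\notin K$, so $t<\sigma_u$.

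*Case $x\in e$.* Then $t_0$ belongs to an earlier visit, so $\gamma_{u_0}(t'')\in e_+$ for some $t''\in(t_0,\sigma_{u_0})$. For $u$ near $u_0$ we still have $\gamma_u(t'')\in e_+$, and $e_+$ misses $K$. Hence $\sigma_u>t''$.

(b) The point $q_j=\gamma_u(c_j(u))\in\{x_0,x_1\}$ does not depend on $u$. Consider the subspace
$$L=\bigcup_{j=0}^m\{(q_1,\dots,q_j)\}\times X\times\{(q_{j+1},\dots,q_m)\}$$
of the ordinary product $X^{m+1}$. Let $\nabla:L\to X$ be the identity on each copy of $X$.

The wedge of any two pointed spaces has the topology induced from their product. To see this, take open sets $U,V$ in the two factors. Use $U\times V$ if both contain the base point, and the union of their preimages in the product if neither does. By induction on $m$, the space $L$ is an iterated wedge, so $\nabla$ is continuous.

For $s\in[0,1]$, define a path of length $(1+ms)\ell_u$ by
$$t\longmapsto\nabla\big(p_0(t),\,p_1(t-s\ell_u),\,\dots,\,p_m(t-ms\ell_u)\big).$$
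The tuple lies in the $j$-th copy of $X$, where $j$ is the largest index with $t\ge c_j+js\ell_u$. The resulting path is $\gamma_u$ with a pause of length $s\ell_u$ inserted at each $c_j$. It is continuous in $(u,s)$ by (a). At $s=0$ it is $\gamma_u$, and at $s=1$ it is $p_0*\dots*p_m$. ∎

Conversely, if we concatenate inner and outer paths and then cut, we recover those paths with pauses added at both ends. The lengths of the pauses vary continuously, so a homotopy removes them. The traces of the pieces do not change under reparametrization of a marked path.

**Proposition 3.2.** *Let $a=\chi(z,y)$ and $b=\chi(z',y')$ lie in $e$, and let $a',b'\in A$. Concatenation gives homotopy equivalences*
$$F_Y(y,\top)\times F_X(x_1,b')\to F_X(a,b'),$$
$$F_X(a',x_0)\times F_Y(\bot,y')\to F_X(a',b),$$
$$\big(F_Y(y,\top)\times F_X(x_1,x_0)\times F_Y(\bot,y')\big)\sqcup F_Y(y,y')\to F_X(a,b),$$
*where the last summand is present only if $z=z'$.*

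*Proof.* In the third case, the paths contained in $e$ form an open set. This set is $F_Y(y,y')$ if $z=z'$, and is empty otherwise. Its complement consists of the paths that meet $e_+$ and later meet $e_-$, so it is open too.

On that complement, and in the first two cases, mark the unbounded visits. By Lemma 3.1, cutting is a homotopy inverse to concatenation for $F=M$. It descends to a continuous inverse for $F=T$. ∎

### The collar

Now let $a,b\in A$. For $j\ge1$, let $r_j(\gamma)$ be the $j$-th smallest norm among the labels of the visits of $\gamma$, counted with multiplicity. Put $r_j(\gamma)=1$ if there are fewer than $j$ visits, and put $r_0=0$. These numbers depend only on $[\gamma]$. Define
$$V_k=\{r_k<r_{k+1}\}\subseteq F_X(a,b).$$

**Lemma 3.3.** *Each $r_j$ is continuous. For $F=M$, the $k$ visits whose labels have smallest norm form a marking on $V_k$.*

*Proof.* It suffices to treat $F=M$. Fix $\gamma$ of length $\ell$, and choose $\rho<1$ larger than the norms of all its labels. In the $i$-th visit choose $s_i<t_i$ at which $\gamma$ lies in $e_-$, at heights below and above $1/2$ respectively. The set $K=\chi(\{|z|\le\rho\}\times\{w_-(1/2)\})$ is closed in $X$.

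Every $\gamma'$ close enough to $\gamma$ has the following properties.

- It has length less than $\ell+1$.
- It sends each $[s_i,t_i]$ into $e_-$, with the same inequalities on heights.
- It avoids $K$ on the compact set $[0,\ell+1]\setminus\bigcup(s_i,t_i)$.

Height cannot decrease during a visit, so the $t_i$ lie in distinct visits of $\gamma'$. The labels of these visits vary continuously with $\gamma'$. Any other visit passes height $1/2$ outside $K$, so its label has norm greater than $\rho$. Since $\rho$ can be taken arbitrarily close to 1, both claims follow. ∎

The labels of the marked visits, in order of time, define a continuous map $V_k\to B^{\times k}$. Put $R_0=F_A(a,b)$, and for $k\ge1$ put
$$R_k=F_A(a,x_0)\times E\times F_A(x_1,x_0)\times\dots\times E\times F_A(x_1,b),$$
with $k$ factors $E$. Concatenation defines a map
$$\mu:D^{\times k}\times R_k\to F_X(a,b).$$

**Proposition 3.4.** *The restriction $\mu:B^{\times k}\times R_k\to V_k$ is a homotopy equivalence over $B^{\times k}$. For $k=0$ it has a continuous retraction.*

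*Proof.* First take $F=M$. For $0\le p<q\le1$, let $\Phi_{p,q}:D\to D$ be the radial map that fixes radii at most $p$, sends radii at least $q$ to 1, and is affine on the radii in between. Define $\Lambda_{p,q,s}:X\to X$ to be the identity on $A$ and
$$\chi(z,y)\longmapsto\chi\big((1-s)z+s\Phi_{p,q}(z),\,y\big)$$
on the cell. This is a map of d-spaces. It is jointly continuous in $(p,q,s)$ and the point of $X$, because the parameter space is locally compact and so its product with a quotient map is a quotient map.

For $\gamma\in V_k$ put
$$\gamma^s=\Lambda_{r_k(\gamma),\,r_{k+1}(\gamma),\,s}\circ\gamma .$$
This homotopy fixes the marked visits and moves all other labels outwards. It therefore stays in $V_k$, and $\gamma^1$ has only the $k$ marked visits.

Cut $\gamma^1$ at these visits. The outer pieces are directed paths of $A$, so Lemma 3.1(a) gives a continuous map $\nu:V_k\to B^{\times k}\times R_k$.

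The homotopy $\gamma^s$, followed by that of Lemma 3.1(b), joins the identity to $\mu\nu$. The composite $\nu\mu$ only adds pauses, and it is the identity when $k=0$. All these maps and homotopies preserve the marked labels.

Finally, $V_k$ is open and is a union of traces, so the projection to traces restricts to a quotient map on it. The maps and homotopies respect traces, and hence descend to $F=T$. ∎

## 4. A Van Kampen theorem for cells

Let $\mathcal Y\subseteq F(Y)$ be obtained by discarding the nonidentity endomorphisms of $\bot$ and $\top$. These are constant Moore paths; for $F=T$ nothing changes. In $\mathcal Y$, only an identity ends at $\bot$ or starts at $\top$, and $\mathcal Y(\bot,\top)=E$.

Let $C$ be a simplicial category with a functor $\Sigma(S\times E)\to C$ sending $\bot,\top$ to $x_0,x_1$. Form the two pushouts
$$C'=C\sqcup_{\Sigma(S\times E)}\Sigma(D\times E),\qquad
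C''=C'\sqcup_{\coprod_{z\in B}\Sigma(\{z\}\times E)}\ \coprod_{z\in B}\mathcal Y .$$
The coproducts are indexed by the underlying set of $B$.

**Lemma 4.1.** *Both are homotopy pushouts. The category $C''$ contains $C'$ as a full subcategory. Its other objects are the pairs $(z,y)$ with $z\in B$ and $y\ne\bot,\top$. For objects $a,b$ of $C'$,*
$$C''((z,y),b)=\mathcal Y(y,\top)\times C'(x_1,b),\qquad C''(a,(z,y))=C'(a,x_0)\times\mathcal Y(\bot,y),$$
$$C''((z,y),(z',y'))=\big(\mathcal Y(y,\top)\times C'(x_1,x_0)\times\mathcal Y(\bot,y')\big)\sqcup\mathcal Y(y,y'),$$
*where the last summand is present only if $z=z'$.*

*Proof.* The first pushout is along a cofibration, so left properness applies.

The displayed formulas define a simplicial category. Composition uses the compositions of $C'$ and $\mathcal Y$, together with the maps
$$\mathcal Y(\bot,y)\times\mathcal Y(y,\top)\to\{z\}\times E\to C'(x_0,x_1).$$
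Compatible functors out of $C'$ and the copies of $\mathcal Y$ extend uniquely to this category, by composing the factors. So it is the pushout. The same description holds for any functor out of $\coprod_z\Sigma E$, with $x_0,x_1$ allowed to depend on $z$.

Now factor $\coprod_z\Sigma E\to\widetilde C\to C'$ as a cofibration followed by a trivial fibration. The pushout formed with $\widetilde C$ is a homotopy pushout. By the formulas, its map to $C''$ is surjective on objects and is a weak equivalence on mapping spaces. ∎

**Theorem 4.2.** *The functor $F(A)''\to F(X)$ induced by $\chi$ is a Dwyer–Kan equivalence.*

*Proof.* The functor is bijective on objects. By Lemma 4.1 and Proposition 3.2, it suffices to treat mapping spaces between points $a,b\in A$.

In each simplicial degree, $F(A)'$ is obtained from $F(A)$ by freely adjoining arrows $x_0\to x_1$. They are the simplices of $D\times E$ that do not lie in $S\times E$. Let $C_k\subseteq F(A)'(a,b)$ consist of the words with at most $k$ new arrows. Then $C_0=R_0$, and for $k\geq1$ the left square below is a pushout of simplicial sets along a monomorphism.
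$$
\begin{array}{ccc}\partial_k\times R_k&\to&D^{\times k}\times R_k\\ \downarrow&&\downarrow\\ C_{k-1}&\to&C_k\end{array}
\qquad\qquad
\begin{array}{ccc}(D^{\times k}\setminus0)\times R_k&\to&D^{\times k}\times R_k\\ \downarrow&&\downarrow\scriptstyle\mu\\ U_{k-1}&\to&U_k\end{array}
$$
Here $\partial_k$ is the union of the singular complexes of the subspaces $\{z_i\in S\}$ of $D^{\times k}$. On the right, $U_k=\{r_{k+1}>0\}$ is the open subset of $F_X(a,b)$ on which at most $k$ visits have label $0$.

We claim that the right square is a homotopy pushout. The open sets $U_{k-1}$ and $V_k$ cover $U_k$, so $U_k$ is their homotopy pushout over $U_{k-1}\cap V_k$. This intersection is the part of $V_k$ lying over $B^{\times k}\setminus0$. By Proposition 3.4, $\mu$ gives homotopy equivalences
$$B^{\times k}\times R_k\simeq V_k,\qquad (B^{\times k}\setminus0)\times R_k\simeq U_{k-1}\cap V_k .$$
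Enlarging $B$ to $D$ is a homotopy equivalence on both sources. This proves the claim.

The left square maps to the right square. The map $\partial_k\to D^{\times k}\setminus0$ is a weak equivalence. Indeed, the sets $\{z_i\neq0\}$ form an open cover of the target, and each intersection of them deformation retracts onto the corresponding intersection of the sets $\{z_i\in S\}$.

The map $C_0\to U_0=V_0$ is a weak equivalence by Proposition 3.4. By induction, so is every $C_k\to U_k$. The increasing open sets $U_k$ cover $F_X(a,b)$, so every singular simplex lies in one of them. Taking unions finishes the proof. ∎

A *relative cell complex* is a transfinite composite of maps, each of which adds an isolated point or attaches one cell of some shape.

**Lemma 4.3.** *Let $(X_\alpha)_{\alpha\le\lambda}$ be the stages of a relative cell complex, with $\lambda$ a limit ordinal. Then the $F(X_\alpha)$ for $\alpha<\lambda$ are simplicial subcategories of $F(X_\lambda)$, and their union is $F(X_\lambda)$.*

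*Proof.* Every directed path at a limit stage is directed at an earlier stage. A directed path of $X_{\alpha+1}$ with image in $X_\alpha$ has no visits, so it is directed in $X_\alpha$. By induction, $X_\alpha$ is a closed subspace of $X_\lambda$ with the induced directed paths.

Fix $a,b$, discard the stages that do not contain both, and put $F_\alpha=F_{X_\alpha}(a,b)$. As a set, $F_\alpha$ consists of the elements of $F_\lambda$ with image in $X_\alpha$.

We first show that the image of a singular simplex of $F_\lambda$ lies in some $F_\alpha$. If not, elements of this image pass through points $y_1,y_2,\dots$ in the entry zones of distinct cells. Each $y_i$ is a closed point. By induction on the stages, every subset of $\{y_i\}$ is closed in $X_\lambda$. Thus any path meets only finitely many $y_i$. The sets
$$O_m=\{\gamma:\gamma\text{ avoids }y_i\text{ for all }i\ge m\}$$
therefore form an increasing open cover of $F_\lambda$. No $O_m$ contains the image of the simplex, which contradicts compactness.

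This proves the lemma for $M$. It also shows that $M_\lambda$ has the colimit topology, and hence so does its quotient $T_\lambda$. The same holds at every smaller limit ordinal.

Each map $T_\alpha\to T_{\alpha+1}$ is a closed embedding. For a cell attachment, its image is $\{r_1=1\}$, and Proposition 3.4 gives a retraction defined on $V_0$. Hence $T_\alpha\to T_\lambda$ is a closed embedding. A singular simplex of $T_\lambda$ with image in $T_\alpha$ is therefore a singular simplex of $T_\alpha$. ∎

**Corollary 4.4.** *The functor $F$ sends the pushout of a relative cell complex along any map to a homotopy pushout.*

*Proof.* This is clear for an isolated point. For one cell and a map $A\to\widetilde A$, Lemma 4.1 and the pasting law show that the square formed by $F(A)$, $F(A)''$, $F(\widetilde A)$ and $F(\widetilde A)''$ is a homotopy pushout. Now apply Theorem 4.2.

The general case follows by transfinite induction. At limit stages use Lemma 4.3 and the fact that filtered colimits of simplicial categories are homotopy colimits. ∎

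Every d-space is small relative to topological embeddings, by [Ho, 2.4.1] and because it has only a set of directed paths. So the small object argument applies to sets of cell inclusions in $\mathbf{dTop}$, as well as in $\mathbf D$.

**Corollary 4.5.** *Let $I$ consist of $\varnothing\to*$ and a set of maps $S^{n-1}\otimes Y\to D^n\otimes Y$. In either $\mathbf D$ or $\mathbf{dTop}$, the functor $F$ sends pushouts along $I$-cofibrations to homotopy pushouts. The class $\operatorname{cof}(I)\cap W_F$ is closed under pushouts and transfinite composites.*

*Proof.* An $I$-cofibration is a retract of a relative $I$-cell complex, and homotopy pushout squares are closed under retracts. This gives the assertions about pushouts.

A transfinite sequence $(X_\alpha)$ of $I$-cofibrations is a retract of a sequence $(X'_\alpha)$ of relative $I$-cell complexes. To construct $X'_{\alpha+1}$, factor $X'_\alpha\to X_{\alpha+1}$ by the small object argument, and obtain the next section by lifting. By Lemma 4.3, $F$ therefore preserves the colimit of $(X_\alpha)$. Dwyer–Kan equivalences are closed under transfinite composites, so the last assertion follows. ∎

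**Remark 4.6.** There is no such theorem for open covers. Cover $X=[0,1]\otimes\vec I$ by $\{t<2/3\}$ and $\{t>1/3\}$, where $t$ is the coordinate of $\vec I$. The pushout of the corresponding homotopy categories has one arrow $\bot\to\top$ for each point of $[0,1]$. But $F_X(\bot,\top)$ is connected.

## 5. The model structures

**Lemma 5.1.** *The functor $F$ from $\mathbf D$ to simplicial categories is accessible.*

*Proof.* Filtered colimits of simplicial categories are computed on objects and on $m$-simplices of arrows. The objects of $F(X)$ form the set $\mathbf D(*,X)$, which is an accessible functor of $X$.

For $M$, the $m$-simplices of arrows form the set $\coprod_\ell\mathbf D(\Theta_\ell,X)$. Here $\ell$ ranges over continuous maps $\Delta^m\to[0,\infty)$. The d-space $\Theta_\ell$ is $\Delta^m\times\mathbb R$, directed along $\mathbb R$ only, with each of the subsets $\{t\le0\}$ and $\{t\ge\ell(u)\}$ collapsed to a point. This functor is accessible.

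For $T$, put $P(X)=\coprod_{a,b}P_X(a,b)$. Its singular $m$-simplices form the set $\mathbf D(\Delta^m\otimes\vec I,X)$. The singular complex functor on Δ-generated spaces is accessible and detects isomorphisms, so $P$ is accessible. The space $\coprod_{a,b}T_X(a,b)$ is the coequalizer of two natural maps $\coprod_\varphi P(X)\rightrightarrows P(X)$, where $\varphi$ ranges over reparametrizations. Hence this space and its singular complex are accessible functors of $X$. ∎

Choose a regular cardinal $\kappa$ such that $\mathbf D$ is locally $\kappa$-presentable and $T$ preserves $\kappa$-filtered colimits. Define
$$I_M=\{\varnothing\to*\}\cup\{S^{n-1}\otimes\vec I\to D^n\otimes\vec I\}_{n\ge0},$$
$$I_T=\{\varnothing\to*\}\cup\{S^{n-1}\otimes Z^+\to D^n\otimes Z^+\}_{n\ge0,\ Z}.$$
Here $Z$ ranges over representatives of the $\kappa$-presentable bipointed objects of $\mathbf D$.

**Lemma 5.2.** *If a map $p:X\to X'$ of $\mathbf D$ has the right lifting property against $I_F$, then $p\in W_F$.*

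*Proof.* The map $p$ is surjective on points. Fix $a,b\in X$. For $F=M$, the lifting property says that $P_X(a,b)\to P_{X'}(pa,pb)$ is a trivial Serre fibration.

For $F=T$, take compatible maps
$$\alpha:\partial\Delta^m\to T_X(a,b),\qquad\beta:\Delta^m\to T_{X'}(pa,pb).$$
As a bipointed map, $p$ is a $\kappa$-filtered colimit of maps between $\kappa$-presentable objects. So $(\alpha,\beta)$ is the image of a compatible pair $(\alpha_0,\beta_0)$ for one such map $j:Z_0\to Z_1$, under a morphism of arrows $(f_0,f_1):j\to p$. Since $\pi\omega$ is the identity on traces, we may replace $j,f_i,\alpha_0,\beta_0$ by $j^+,f_i\pi,\omega\alpha_0,\omega\beta_0$.

The generator with $n=0$ lifts $f_1$ to a bipointed map $\tilde f:Z_1^+\to X$. Now $f_0$ and $\tilde fj$ are two lifts of $f_1j$. The generator with $n=1$ joins them by a map $D^1\otimes Z_0^+\to X$ lying over the constant family $f_1j$.

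Thus $\tilde f\beta_0$ lifts $\beta$, and its boundary is homotopic to $\alpha$ over the constant homotopy. Gluing on this homotopy as a collar gives an extension of $\alpha$ whose image is homotopic to $\beta$ relative to the boundary. This holds for all $m\geq0$, so $T_X(a,b)\to T_{X'}(pa,pb)$ is a weak equivalence. ∎

**Proof of part 2 of the Main Theorem.** We use Smith's theorem [Be, 1.7 and 1.15]. It produces a combinatorial model structure on a locally presentable category from a set $I$ of generating cofibrations and a class $W$, provided that:

- $W$ has two-out-of-three, is closed under retracts, and is accessible and accessibly embedded in the arrow category;
- $\operatorname{inj}(I)\subseteq W$;
- $\operatorname{cof}(I)\cap W$ is closed under pushouts and transfinite composites.

Take $I=I_F$ and $W=W_F$ in $\mathbf D$. By Lemma 5.1, $W_F$ is the preimage, under an accessible functor, of the weak equivalences of a combinatorial model category. This gives the first condition [Lu, A.2.6.5–A.2.6.6]. The second is Lemma 5.2, and the third is Corollary 4.5.

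For $\mathbf{dTop}$, let $J$ be a set of generating trivial cofibrations of $\mathbf D$, and let $k:\mathbf{dTop}\to\mathbf D$ be the coreflection. We have $F(kX)=F(X)$. A map $p$ lifts against a map of $\mathbf D$ exactly when $kp$ does. Hence in $\mathbf{dTop}$,
$$\operatorname{inj}(I_F)=\operatorname{inj}(J)\cap W_F.$$
By Corollary 4.5, relative $J$-cell complexes lie in $\operatorname{cof}(I_F)\cap W_F$. All $I_F$-cofibrations are embeddings, so the domains of $I_F$ and $J$ are small relative to them. The recognition theorem [Ho, 2.1.19] now gives the model structure.

In both categories, left properness follows from the first assertion of Corollary 4.5. ∎

## 6. Realizing functors by attaching cells

A cell of shape $\vec I$ is attached along a family of parametrized paths. A continuous family of traces need not lift to such a family. The next lemma repairs this up to homotopy, using cells of other shapes.

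**Lemma 6.1.** *Let $A\in\mathbf D$ and $x_0,x_1\in A$. There is a map $A\to A_2$, obtained by attaching two cells, such that:*

(i) *$T_A(x_0,x_1)\to T_{A_2}(x_0,x_1)$ is homotopic to a map that factors through $P_{A_2}(x_0,x_1)$;*

(ii) *$T(A)\to T(A_2)$ has a retraction in $\mathrm{Cat}_\infty$.*

*Proof.* **The two shapes.** Regard $A$ as bipointed by $x_0,x_1$, and put
$$P=P_{A^+}(\bot,\top),\qquad Q=T_{A^+}(\bot,\top),\qquad G=Q\otimes\vec I.$$
Let $H$ be the quotient d-space of $P\otimes\vec I$ defined by the following identifications.

- Identify $(\gamma,t)$ with $\bot$ if $\gamma(t)=\bot$, and with $\top$ if $\gamma(t)=\top$.
- Identify $(\gamma,t)$ with $(\gamma',t')$ if $[\gamma]=[\gamma']$ and $[\gamma|_{[0,t]}]=[\gamma'|_{[0,t']}]$. The second equality includes $\gamma(t)=\gamma'(t')$.

Let $\zeta:A^+\to *^+\cong\vec I$ collapse $A$. There are bipointed maps
$$u:H\to A^+,\quad u(\gamma,t)=\gamma(t),\qquad\qquad v:H\to G,\quad v(\gamma,t)=([\gamma],\zeta\gamma(t)).$$
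In $H$ we have $(\gamma\varphi,t)=(\gamma,\varphi(t))$ for every reparametrization $\varphi$. So the assignment $\gamma\mapsto(t\mapsto(\gamma,t))$ induces a continuous map $s:Q\to T_H(\bot,\top)$, and $us=\mathrm{id}_Q$.

A directed path from $\bot$ to $\top$ in $G$ runs along exactly one interval $\{q\}\times\vec I$. Call $q$ its *index*. We claim:

$(\ast)$ *For every directed path $\delta$ from $\bot$ to $\top$ in $H$, the index of $v\delta$ is $[u\delta]$.*

Write $\delta$ as a finite concatenation of paths $(\gamma_i,\varphi_i(\cdot))$, where $\varphi_i$ is nondecreasing from $s_i$ to $t_i$. Discard those that are constant at $\bot$ or $\top$. Since $u\delta$ cannot return to $\bot$ or leave $\top$, no remaining junction is a base point.

Each junction is therefore an identification of the second kind. So all the $\gamma_i$ have the same trace $q$, and $q$ is the index of $v\delta$. The path $\gamma_1|_{[0,s_1]}$ is constant. By induction, the trace of $u\delta$ up to the end of the $i$-th path is $[\gamma_i|_{[0,t_i]}]$. For the last $i$ we have $\gamma_i(t_i)=\top$, so this trace is $q$. This proves $(\ast)$.

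**The two cells.** Form $A_1$ by attaching to $A$, at $x_0$ and $x_1$, a $0$-cell of shape $G^+$. Form $A_2$ by attaching to $A_1$ a $1$-cell of shape $H^+$ along the two maps
$$g_-=\pi u\pi:H^+\to A,\qquad g_+:H^+\xrightarrow{\,v^+\,}G^+\to A_1.$$

**Proof of (i).** For $\theta\in T_A(x_0,x_1)$, put $\xi(\theta)=\omega s\omega(\theta)\in T_{H^+}(\bot,\top)$. The $1$-cell gives a homotopy from $g_-\xi$ to $g_+\xi$. We have $g_-\xi(\theta)=\theta$. On the other hand, $g_+\xi(\theta)$ is the trace of the path
$$w_-*\big(t\mapsto(\omega\theta,t)\big)*w_+$$
in $G^+$. This parametrized path depends continuously on $\theta$.

**Proof of (ii).** Define an enriched functor $\psi:T(G^+)\to T(A)$ as follows. It sends the points of $w_+([0,1])$ to $x_1$ and all other points to $x_0$. A directed path that enters $w_+([0,1])$ from outside meets exactly one open interval $\{q\}\times(0,1)$; send its trace to $\pi(q)$. Send all other traces to identities.

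No directed path leaves $w_+([0,1])$, so $\psi$ respects composition. It is continuous because, locally on path space, $q$ is read off by evaluation at a fixed time.

By Theorem 4.2, the pushout
$$C=T(A)\sqcup_{\{\bot,\top\}}T(G^+)$$
maps to $T(A_1)$ by a Dwyer–Kan equivalence. The functor $\psi$ gives a retraction $r:C\to T(A)$.

Put $E=T_{H^+}(\bot,\top)$. The attaching functor $\Sigma(S^0\times E)\to T(A_1)$ factors through $C$, by way of $g_-$ and $v^+$. By Lemma 4.1 and Theorem 4.2, the resulting functor $C''\to T(A_2)$ is a Dwyer–Kan equivalence.

By $(\ast)$, the two maps $g_-$ and $\psi v^+$ from $E$ to $T_A(x_0,x_1)$ are equal. So $r$ extends to $C'$ by a map that is constant in the $D^1$ coordinate. It then extends to $C''$ by using $T(g_-)$ on every copy of $T(H^+)$. This is the required retraction. ∎

Write $\Pi X=NF(X)$, which is a quasicategory. The next statement is an approximation property of the kind introduced by Waldhausen; compare [Ci, §7.6].

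**Proposition 6.2.** *Let $A\in\mathbf D$, let $\mathcal C$ be a small quasicategory, and let $\phi:\Pi A\to\mathcal C$ be a functor. There is a relative cell complex $A\to A'$ such that $\phi$ extends to an equivalence $\Pi A'\to\mathcal C$. For $F=M$, only points and cells of shape $\vec I$ are needed.*

*Proof.* By Lemma 4.3, $\Pi$ sends relative cell complexes to monomorphisms and sends limit stages to unions. An extension of $\phi$ up to equivalence along a monomorphism can be made strict, because $\mathcal C$ is Joyal fibrant. We may therefore construct each successive extension in $\mathrm{Cat}_\infty$, and take unions at limit stages.

A *problem* consists of two points $x_0,x_1\in A$ and a commutative square in the ∞-category of spaces
$$\begin{array}{ccc}S^{n-1}&\xrightarrow{\ \alpha\ }&F_A(x_0,x_1)\\ \downarrow&&\downarrow\\ D^n&\longrightarrow&\mathrm{Map}_{\mathcal C}(\phi x_0,\phi x_1),\end{array}$$
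with $n\ge0$. It is *solved* if it has a diagonal filler. Up to equivalence the problems form a set. The functor $\phi$ is fully faithful if all of them are solved. A solved problem stays solved when $\phi$ is extended.

We show that one problem can be solved by attaching finitely many cells and extending $\phi$. If $F=T$, first apply Lemma 6.1 and extend $\phi$ using the retraction. For either $F$, we may then assume that $\alpha$ comes from a map $S^{n-1}\to P_A(x_0,x_1)$. Use this map to attach an $n$-cell of shape $\vec I$, and call the result $X$.

For this shape, $E$ is contractible. So $F(A)'$ is the homotopy pushout of
$$F(A)\leftarrow\Sigma S^{n-1}\to\Sigma D^n .$$
By the adjunction for $\Sigma$, the given square determines an extension of $\phi$ to $F(A)'$ in which the problem is solved.

The mapping spaces $F_{\vec I}(t,t')$ are contractible for $t\le t'$ and empty otherwise. Thus $\Sigma E\to\mathcal Y$ is equivalent to the inclusion of posets $\{0<1\}\subset[0,1]$, which has a retraction. By Lemma 4.1, $F(A)'\to F(A)''$ has a retraction in $\mathrm{Cat}_\infty$. Hence $\phi$ extends to $F(A)''\simeq F(X)$.

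Now add to $A$ one isolated point for each object of $\mathcal C$, making $\phi$ essentially surjective. Solve all problems of the resulting d-space by transfinite induction. Repeat this last step countably many times, and let $A'$ be the union. Since spheres are finite complexes, Lemma 4.3 shows that every problem for $A'$ comes from an earlier round, and is therefore solved. The extension is fully faithful and essentially surjective. ∎

## 7. End of the proof of the Main Theorem

**Part 1.** The ∞-category $\mathcal D=\mathbf D[W_F^{-1}]$ underlies a combinatorial model category, so it is presentable. The induced functor $\Pi:\mathcal D\to\mathrm{Cat}_\infty$ is conservative by the definition of $W_F$.

Pushouts in $\mathcal D$ are computed by spans of cofibrations between cofibrant objects, so $\Pi$ preserves them by Corollary 4.5. It preserves coproducts because $F$ preserves disjoint unions. Hence it preserves all small colimits [Lu, 4.4.2.7] and has a right adjoint $R$ [Lu, 5.5.2.9].

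Let $\epsilon:\Pi R\mathcal C\to\mathcal C$ be the counit. Proposition 6.2 gives a map $f:R\mathcal C\to A'$ and an equivalence $\phi:\Pi A'\to\mathcal C$ with $\phi\circ\Pi f\simeq\epsilon$. Let $h:A'\to R\mathcal C$ be adjoint to $\phi$. Then $hf$ is adjoint to $\epsilon$, so $hf\simeq\mathrm{id}$. Also
$$\phi\circ\Pi f\circ\Pi h\simeq\epsilon\circ\Pi h\simeq\phi ,$$
so $\Pi f\circ\Pi h\simeq\mathrm{id}$. Thus $\Pi f$ is an equivalence, and so is $\epsilon$.

By the triangle identity and conservativity, the unit is an equivalence too. Hence $\Pi$ is an equivalence.

For any d-space $X$, the counit $kX\to X$ lies in $W_F$. So the inclusion $\mathbf D\subset\mathbf{dTop}$ and the functor $k$ induce inverse equivalences of localizations. ∎

**Part 3.** By part 1 and rectification of diagrams [Ci, 7.9.8], there is a cosimplicial object $\Gamma$ in $\mathbf D$ such that $\Pi\Gamma$ is equivalent to the standard functor $\Delta\to\mathrm{Cat}_\infty$. We may take $\Gamma$ to be Reedy cofibrant. Put
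$$|K|_\Gamma=\operatorname*{colim}_{\Delta^m\to K}\Gamma^m .$$
This is a left adjoint, and it sends monomorphisms to cofibrations.

The displayed colimit is a homotopy colimit. Indeed, the diagram is Reedy cofibrant, and the category of simplices of $K$ has fibrant constants [Hi, 15.10.4 and 19.9.1]. The same applies to $K=\operatorname{colim}\Delta^m$ in the Joyal model category.

Consequently, $K\mapsto\Pi|K|_\Gamma$ and the localization functor $\mathbf{sSet}\to\mathrm{Cat}_\infty$ are both left Kan extensions of $\Delta\to\mathrm{Cat}_\infty$. They are therefore equivalent. So $|-|_\Gamma$ preserves weak equivalences and induces an equivalence of localizations. It is a left Quillen equivalence.

The inclusion $\mathbf D\subset\mathbf{dTop}$ is also a left Quillen equivalence, by the construction in §5 and part 1. ∎

**Part 4.** Apply Proposition 6.2 with $F=M$ and $A=\varnothing$. This gives a d-space $X$ with $M(X)\simeq\mathcal C$, built from points and cells of shape $\vec I$. The pair $(D^n\otimes\vec I,\,S^{n-1}\otimes\vec I)$ is homeomorphic to $(D^{n+1},S^n)$. So the underlying space of $X$ is an ordinary cell complex, and is Hausdorff.

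The functor $M\to T$ is a Dwyer–Kan equivalence on a point and on $\vec I$. Theorem 4.2 is natural with respect to $M\to T$, and the pushouts in it are homotopy pushouts by Lemma 4.1. By induction on the cells, using Lemma 4.3 at limit stages, $M(X)\to T(X)$ is a Dwyer–Kan equivalence. ∎

## References

[Be] T. Beke, *Sheafifiable homotopy model categories*, Math. Proc. Cambridge Philos. Soc. 129 (2000).

[Bg] J. Bergner, *A model category structure on the category of simplicial categories*, Trans. Amer. Math. Soc. 359 (2007).

[Ci] D.-C. Cisinski, *Higher Categories and Homotopical Algebra*, Cambridge University Press, 2019.

[DGG] J. Dubut, E. Goubault and J. Goubault-Larrecq, *The directed homotopy hypothesis*, CSL 2016, LIPIcs 62, article 9.

[FR] L. Fajstrup and J. Rosický, *A convenient category for directed homotopy*, Theory Appl. Categ. 21 (2008).

[G1] P. Gaucher, *Homotopical interpretation of directed Van Kampen*, arXiv:2611.30197.

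[G2] P. Gaucher, *The homotopy types of directed path and trace spaces*, arXiv:2609.11454.

[G3] P. Gaucher, *Homotopy theory of Moore flows (III)*, North-West. Eur. J. Math. 10 (2024).

[G4] P. Gaucher, *The q-model category of multipointed d-spaces is not left proper*, arXiv:2608.13151.

[GG] P. Gaucher and E. Goubault, *Topological deformation of higher dimensional automata*, Homology Homotopy Appl. 5 (2003).

[Gr] M. Grandis, *Directed homotopy theory, I*, Cah. Topol. Géom. Différ. Catég. 44 (2003).

[Ha] P. Haine, *On the homotopy theory of stratified spaces*, arXiv:1811.01119.

[Hi] P. Hirschhorn, *Model Categories and Their Localizations*, American Mathematical Society, 2003.

[Ho] M. Hovey, *Model Categories*, American Mathematical Society, 1999.

[Kr] S. Krishnan, *Cubical approximation for directed topology II*, arXiv:2309.16619.

[Lu] J. Lurie, *Higher Topos Theory*, Princeton University Press, 2009.

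[P1] T. Porter, *Enriched categories and models for spaces of evolving states*, Theoret. Comput. Sci. 405 (2008).

[P2] T. Porter, *Steps towards a 'directed homotopy hypothesis'. (∞,1)-categories, directed spaces and perhaps rewriting*, lecture slides, June 2015.

[Wa] L. Waas, *Presenting the topological stratified homotopy hypothesis*, arXiv:2403.07686.
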